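\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem*{con*}{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\Grn}[1]{\mathrm{Gr}^{\geq}_{#1}}
\newcommand{\Grp}[1]{\mathrm{Gr}^{>}_{#1}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\vol}{\mathrm{vol}}

\title{The Squared Amplituhedron at All Loop Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

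\begin{document}
\maketitle

\begin{abstract}
The squared amplituhedron was introduced in 2017 by Eden, Heslop and Mason \cite{EHM} as a model for the square of the superamplitude of planar $\mathcal N=4$ super Yang--Mills theory. In 2021 Dian and Heslop \cite{DH} divided it, for the minimal number of points, into amplituhedron-like geometries, and conjectured that the canonical form of each is a product of two amplitudes. They established this at tree level and for the two extreme flip numbers. We prove it for all multiplicities, flip numbers and loop orders.
\end{abstract}

\tableofcontents

\section{Introduction}
The \emph{amplituhedron} of Arkani-Hamed and Trnka \cite{AHT} is a semialgebraic set whose canonical form is meant to be the integrand of a scattering amplitude in planar $\mathcal N=4$ super Yang--Mills theory. Arkani-Hamed, Thomas and Trnka \cite{AHTT} described it by conditions of two kinds. The first are inequalities, one for each physical pole of the amplitude. The second prescribe the number of sign flips in certain sequences of determinants.

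Dropping the conditions of the second kind gives the \emph{squared amplituhedron}. Eden, Heslop and Mason \cite{EHM} found it as a light-like limit of their correlahedron. Since the same limit of a correlator is the square of an amplitude, they conjectured that this space computes the square of the amplitude. Dian and Heslop \cite{DH} refined the conjecture in the \emph{minimal case} $n=k+4$, which is the case governed by the four-point correlator. They predicted that each choice of flip numbers accounts for exactly one term of the square. The present paper confirms their prediction.

\subsection{A Brief Review of the Amplituhedron and Its Square}
Fix $n\geq4$. We identify a full rank matrix with its row span. The \emph{non-negative} and \emph{positive} Grassmannians $\Grn{r,n}$ and $\Grp{r,n}$ consist of the real $r$-planes in $\R^n$ that have a representative with non-negative, respectively positive, maximal minors.

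A \emph{configuration with $\ell$ loops} is a $4\times n$ matrix $z$, with columns $z_1,\dots,z_n$, together with $\ell$ two-planes $L_1,\dots,L_\ell$ in four-space, all taken up to $\mathrm{GL}_4$. Every configuration that we need has the normal form
\[
z=(\mathrm{Id}_4\mid x),\qquad L_a=\text{column span of }\begin{pmatrix}y_a\\ \mathrm{Id}_2\end{pmatrix}.
\]
Let $X_\ell\cong\C^{4(n-4)+4\ell}$ be the affine space with coordinates $x,y_1,\dots,y_\ell$. We identify $L_a$ with the wedge product of its two columns and write determinants as brackets, with $i$ standing for $z_i$. Thus $\br{1234}=\br{L_a12}=1$. A matrix $h\in\mathrm{GL}_n$ acts birationally on $X_\ell$: we replace $z$ by $zh$ and return to the normal form. The result is denoted $(z,L)h$.

\begin{dfn}
The \emph{(minimal) squared amplituhedron} $\cS_\ell$ is the set of real points of $X_\ell$ such that, for some $\varepsilon\in\{\pm1\}$ and with $z_{n+1}:=\varepsilon z_1$,
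\begin{equation}\label{eq:phys}
\br{i\,i{+}1\,j\,j{+}1}>0,\qquad \br{L_a\,i\,i{+}1}>0,\qquad \br{L_aL_b}>0 .
\end{equation}
Here $i,j\in[n]$ are neither equal nor adjacent mod $n$, and $a\ne b$. We call these the \emph{physical brackets}.
\end{dfn}

Let $\var$ count the sign changes of a sequence, ignoring zeros. The \emph{flip numbers} are
\[
\varphi(z)=\var\big(\br{1234},\dots,\br{123n}\big),\qquad
\varphi(z,L)=\var\big(\br{L12},\dots,\br{L1n}\big).
\]

\begin{dfn}[\cite{AHTT,DH}]
For $0\le f\le n-4$ and $S\subset[\ell]$, the \emph{amplituhedron-like geometry} $\cH^{f,S}\subset\cS_\ell$ is defined by
\[
\varphi(z)=f,\qquad \varphi(z,L_a)=f+2\ \ (a\in S),\qquad \varphi(z,L_a)=f\ \ (a\notin S).
\]
The \emph{ambient amplituhedron} is $\cA_{k,\ell}=\cH^{k,[\ell]}$. For $W\in\Grp{k+4,n}$ let $X_W\subset X_\ell$ be the affine subspace on which the rows of $z$ lie in $W\otimes\C$. The \emph{amplituhedron} is $\cA_{k,\ell}(W)=\cA_{k,\ell}\cap X_W$.
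\end{dfn}

In the customary notation, $W$ is the column span of the external data $Z$, and $z_i$ is the image of $Z_i$ in $\R^{k+4}/Y$; see \cite{AHTT,KW}. In the minimal case $W=\R^n$ and $X_W=X_\ell$. When the loops are labeled by a set $S$ we write $S$ in place of $\ell$.

\subsection{Canonical Forms and the Product Conjecture}
A canonical form is usually computed by cutting a region into rationally parameterized orthants and adding the push-forwards of their $\dlog$ forms \cite{ABL}. Section~\ref{sec:can} gives a definition by periods. It needs no choice of subdivision, and it returns this sum whenever a subdivision exists.

The canonical forms of the sets $\cA_{k,\ell}(W)$, as $W$ varies, are the restrictions of one form $A_{k,\ell}$ of degree $4k+4\ell$ on $X_\ell$ (Theorem~\ref{thm:amp}). This form is the \emph{amplitude}. Its differentials $dz$ play the role of the Grassmann variables of the superamplitude. The \emph{star product} of \cite{DH}, which represents multiplication of superamplitudes, becomes the wedge product (Section~\ref{sec:super}).

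\begin{con*}[\cite{DH}, Section~3.4]
For all $n,\ell,f$ and $S\subset[\ell]$, the canonical form of $\cH^{f,S}$ is $A_{f,S}\wedge A_{n-4-f,S^c}$.
\end{con*}

The conjecture is stated in \cite{DH} for the union over all $S$ of a given size. The right side is then symmetrized in the loops and carries a binomial coefficient.

\subsection{Main Results}
Write $s=\mathrm{diag}(-1,1,\dots,(-1)^n)$. Our first theorem exhibits each amplituhedron-like geometry as a fiber product of two ambient amplituhedra.

\begin{thm}\label{thm:fact}
The set $\cS_\ell$ is the disjoint union of the sets $\cH^{f,S}$. A real point $(z,L)$ lies in $\cH^{f,S}$ if and only if
\[
(z,L_S)\in\cA_{f,S}\qquad\text{and}\qquad (z,L_{S^c})s\in\cA_{n-4-f,S^c}.
\]
\end{thm}

In particular, the inequalities $\br{L_aL_b}>0$ with $a\in S$ and $b\notin S$ are redundant. The second theorem is the conjecture.

\begin{thm}\label{thm:main}
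For all $n\ge4$, $\ell\ge0$, $0\le f\le n-4$ and $S\subset[\ell]$, the set $\cH^{f,S}$, with the standard orientation of $X_\ell(\R)$, has a canonical form. This form is
\[
A_{f,S}\wedge A_{n-4-f,S^c}.
\]
\end{thm}

Since canonical forms are additive, the two theorems give the minimal case of the conjecture of \cite{EHM}.

\begin{coro}\label{cor:square}
At every loop order the canonical form of $\cS_\ell$ is
\[
\sum_{f=0}^{n-4}\ \sum_{S\subset[\ell]}A_{f,S}\wedge A_{n-4-f,S^c},
\]
which is the $\ell$-loop $\mathrm N^{n-4}\mathrm{MHV}$ component of the square of the superamplitude.
\end{coro}

We make no claim about canonical forms for $n>k+4$. Dian and Heslop point out difficulties in that range and do not extend their conjecture to it.

\subsection{Relation with Existing Literature}
A product formula for $f=0$ was first proposed in \cite{AHTT}. Dian and Heslop \cite{DH} proved their conjecture for $\ell=0$, using the BCFW triangulation, and for $f\in\{0,n-4\}$. They also checked it in examples with $n\le7$. To our knowledge, the general case $\ell\geq1$, $0<f<n-4$ has remained open. Products of amplitudes were recently studied numerically in \cite{Num}.

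The loop BCFW recursion is due to \cite{ABCCT}, and its cells were described in \cite{BH}. That these cells tile the amplituhedron was proved at tree level by Even-Zohar, Lakrec and Tessler \cite{ELT}. Galashin proved it for ambient amplituhedra \cite{Gal1} and at all loop orders \cite{Gal2}. Our proofs depend on his results through Theorem~\ref{thm:gal} only.

We take three ideas from earlier work.
\begin{itemize}
\item \emph{Pairs of cells}: The involution $s$, and the plan of pairing a cell of one amplituhedron with the $s$-image of a cell of another, come from \cite{DH}.
\item \emph{Amplitudes as forms}: The replacement of Grassmann variables by differentials comes from \cite{AHTT}.
\item \emph{Hodge theory}: Our definition of the canonical form is a variant of that of Brown and Dupont \cite{BD}. The recursive definition of \cite{ABL} is too narrow here, already for the loop amplituhedron \cite{DHS}.
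\end{itemize}
The new steps are the following.
\begin{itemize}
\item \emph{Decoupling}: If $\br{LL'}\le0$, an explicit conic joins $L$ to $L'$ through loops that satisfy \eqref{eq:phys}. Loops with different flip numbers are therefore always mutually positive.
\item \emph{Deformation}: Two cells need not be in general position. We move one amplituhedron by a totally positive matrix. After this, \emph{every} pair of cells gives a tile, and its orientation can be computed.
\item \emph{Passing to the limit}: The period of the deformed form over a fixed cycle is an intersection number, and it is constant for small deformations. This removes the need to analyze the tiles that collapse.
\end{itemize}

\subsection{Plan of the Paper}
Section~\ref{sec:back} collects the definitions and the results that we quote. Theorem~\ref{thm:fact} is proved in Section~\ref{sec:fact}. Section~\ref{sec:amp} builds the amplitude from a tiling, and Section~\ref{sec:prod} proves Theorem~\ref{thm:main}. Two linear algebra calculations are left to Appendix~\ref{app:calc}.

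\section{Canonical Forms, Superforms and Tilings}\label{sec:back}

\subsection{Total Positivity}
For $t>0$ let $g_t=\big(e^{-(i-j)^2/t}\big)_{i,j\in[n]}$, and let $g_0=\mathrm{Id}_n$. These matrices are symmetric and depend continuously on $t\geq0$. For $t>0$ all their minors are positive.

\begin{thm}[\cite{GK}; see also \cite{Karp}]\label{thm:GK}
Let $V\in\Grn{r,n}$.
\begin{enumerate}
\item Every non-zero $v\in V$ has $\var(v)\le r-1$. If $V$ is positive, every non-zero $v\in V^\perp$ has $\var(v)\ge r$.
\item The plane $V^\perp s=(Vs)^\perp$ is non-negative. It is positive if $V$ is.
\item The plane $Vg_t$ is positive for $t>0$.
\end{enumerate}
\end{thm}

\begin{obs}\label{obs:trans}
If $W\in\Grp{k+4,n}$ and $C\in\Grn{k,n}$, then $\dim(W\cap C^\perp)=4$.
\end{obs}
\begin{proof}
The first item of Theorem~\ref{thm:GK} gives $C\cap W^\perp=0$.
\end{proof}

\subsection{Canonical Forms}\label{sec:can}
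Let $U$ be a smooth complex variety of dimension $d$. A regular $d$-form on $U$ is \emph{logarithmic} if it has at most simple poles along the boundary of a normal crossings compactification. Logarithmic forms are preserved by restriction to open subsets, by pull-back, and by trace along finite \'etale maps. A logarithmic form whose periods all vanish is zero. For these facts see \cite[Section~3.2]{Del} and \cite{BD}.

A compact $d$-cycle $\gamma$ in $U$ has an intersection number $\gamma\cdot\sigma$ with each closed oriented real $d$-dimensional submanifold $\sigma\subset U$. We fix its sign, in each dimension, by requiring $(S^1)^d\cdot\R_{>0}^d=1$ in $(\C^*)^d$.

\begin{dfn}\label{def:can}
Let $X$ be a real affine space of dimension $d$, and $\sigma$ an oriented open semialgebraic subset. A rational $d$-form $\omega$ is the \emph{canonical form} of $\sigma$ if there is a dense Zariski open $U\subset X_\C$, disjoint from $\partial\sigma$, such that $\omega$ is logarithmic on $U$ and
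\[
\int_\gamma\omega=(2\pi \mathrm i)^d\,\gamma\cdot\sigma\qquad\text{for every compact $d$-cycle $\gamma$ in $U$.}
\]
\end{dfn}

The condition persists when $U$ is shrunk. Hence the canonical form is unique if it exists, and it is additive under disjoint unions. Write $\dlog\alpha=\bigwedge_{i=1}^d d\alpha_i/\alpha_i$.

\begin{lem}\label{lem:period}
Let $p:V\to U$ be finite \'etale and let $q:V\to(\C^*)^d$ be a morphism. Then $\omega=p_*q^*\dlog\alpha$ is logarithmic on $U$. Suppose that $q$ is injective near each point of $\Sigma=q^{-1}(\R_{>0}^d)$. Then $\Sigma$ is a closed submanifold of $V$, oriented by $q^*\dlog\alpha$, and
\[
\int_\gamma\omega=(2\pi\mathrm i)^d\,\gamma\cdot p_*\Sigma\qquad\text{for every compact $d$-cycle $\gamma$ in $U$.}
\]
\end{lem}
\begin{proof}
The first claim follows from the facts above. An injective holomorphic map between manifolds of equal dimension is a local biholomorphism, so $q$ is one along $\Sigma$. Let $\tilde\gamma=p^{-1}(\gamma)$. The group $H_d((\C^*)^d)$ is generated by $(S^1)^d$, so
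\[
\int_\gamma\omega=\int_{q_*\tilde\gamma}\dlog\alpha=(2\pi\mathrm i)^d\,q_*\tilde\gamma\cdot\R^d_{>0}.
\]
The projection formula gives $q_*\tilde\gamma\cdot\R^d_{>0}=\tilde\gamma\cdot\Sigma=\gamma\cdot p_*\Sigma$.
\end{proof}

\begin{rmk}
Suppose that $\sigma$ is, up to a set of lower dimension, a disjoint union of images of $\R^d_{>0}$ under injective, orientation preserving rational maps. Applying Lemma~\ref{lem:period} over a small $U$ shows that the sum of the push-forwards of $\dlog\alpha$ is the canonical form of $\sigma$. Thus Definition~\ref{def:can} agrees with the oriented canonical form that is computed from such subdivisions in \cite{DH}.
\end{rmk}

\subsection{Superforms and the Star Product}\label{sec:super}
For a $k\times n$ matrix $C$ put
\[
\delta(C)=\bigwedge_{j=1}^k\bigwedge_{A=1}^4\Big(\sum_{i=1}^nC_{ji}\,dz_{Ai}\Big),\qquad dy=\bigwedge_{a=1}^\ell d^4y_a .
\]
The first four columns of $z$ are constant, so $\delta(C)$ depends only on the matrix $\widehat C$ of the last $n-4$ columns of $C$. The \emph{leading part} of a form on $X_\ell$ is its component that is divisible by $dy$.

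\begin{dfn}
A \emph{superform} of type $(k,\ell)$ is a rational form on $X_\ell$ whose value at a general point is a linear combination of forms $\delta(C)\wedge dy$, with $C$ of size $k\times n$.
\end{dfn}

Let $W\in\Grp{k+4,n}$. The vectors of $W$ whose first four entries vanish form the row span of a matrix $(0\mid K)$ with $k$ rows. The space $X_W$ is parameterized by $x=x_0+\xi K$ and $y$, where $\xi$ is a $4\times k$ matrix with columns $\xi_j$. Set $\vol_W=\bigwedge_jd^4\xi_j\wedge dy$. Another choice of $K$ multiplies $\vol_W$ by a fourth power, so $\vol_W$ defines a \emph{standard orientation} of $X_W(\R)$. For $W=\R^n$ we write $\vol$. Substitution gives
\begin{equation}\label{eq:bos}
\big(\delta(C)\wedge dy\big)\big|_{X_W}=\det(\widehat CK^{\mathsf T})^4\,\vol_W .
\end{equation}

Replacing $dz_{Ai}$ by the Grassmann variable $\chi_i^A$ turns $\delta(C)$ into $\delta^{4k}(C\cdot\chi)$, in the gauge $\chi_1=\dots=\chi_4=0$. Equation \eqref{eq:bos} is then the bosonization rule of \cite[Section~2.2]{DH}. The star product is defined there as the bosonization of the product of superfunctions. It is therefore the wedge product of superforms, restricted to $X_W$.

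The next two lemmas are proved in Appendix~\ref{app:calc}. A statement about \emph{general} $W$ is one that holds outside a proper subvariety.

\begin{lem}\label{lem:determined}
A superform of type $(k,\ell)$ that vanishes on $X_W$ for general $W\in\Grp{k+4,n}$ is zero.
\end{lem}

\begin{lem}\label{lem:transform}
Let $h\in\mathrm{GL}_n(\R)$, and let $(z,L)$ be a real point at which the action of $h$ is defined. Let $\mu$ be the determinant of the first four columns of $zh$, and let $C$ be a $k\times n$ matrix with $zhC^{\mathsf T}=0$. At this point
\[
h^*\delta(C)=\mu^{-k}\,\delta(Ch^{\mathsf T}),
\]
and the leading part of $h^*dy$ is a positive multiple of $dy$.
\end{lem}

\subsection{Tilings}
\begin{dfn}\label{def:tiling}
Put $d=4k+4\ell$. A \emph{cell} of type $(k,\ell)$ is a tuple $c=(C,D_1,\dots,D_\ell)$ of one $k\times n$ matrix and $\ell$ matrices of size $2\times n$. Their entries are real rational functions of $\alpha=(\alpha_1,\dots,\alpha_d)$ without poles on $\R_{>0}^d$, and $C(\alpha)\in\Grn{k,n}$ for $\alpha\in\R^d_{>0}$. For $W\in\Grp{k+4,n}$ let $\Phi_{c,W}(\alpha)$ be the configuration
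\[
z=W\cap C(\alpha)^\perp,\qquad L_a=\text{column span of }zD_a(\alpha)^{\mathsf T}.
\]
A finite set of cells is a \emph{tiling} if the following hold for every $W\in\Grp{k+4,n}$.
\begin{itemize}
\item Each $\Phi_{c,W}$ is an injective map $\R^d_{>0}\to\cA_{k,\ell}(W)$.
\item The images are pairwise disjoint.
\item The union of the images is dense in $\cA_{k,\ell}(W)$.
\end{itemize}
\end{dfn}

In the customary notation, $\Phi_{c,W}$ is the map $Y=CZ$, $(AB)_a=D_aZ$.

\begin{thm}[Galashin]\label{thm:gal}
Let $0\le k\le n-4$.
\begin{enumerate}
\item \textup{(\cite[Section~8]{Gal1})} Every $z\in\cA_{k,0}$ is orthogonal to some $C\in\Grn{k,n}$.
\item \textup{(\cite{Gal2})} For every $\ell\ge0$ the BCFW cells form a tiling of type $(k,\ell)$.
\end{enumerate}
\end{thm}

In \cite{Gal1} the first item is obtained for the dense subset of $\cA_{k,0}$ covered by the BCFW tiles. It extends to all of $\cA_{k,0}$ because $\Grn{k,n}$ is compact. From the second item we use only that a tiling exists.

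\section{Factorization}\label{sec:fact}
This section proves Theorem~\ref{thm:fact}. It follows from three statements about flip numbers.

\begin{prop}\label{prop:s}
The action of $s$ is an involution of $\cS_\ell$. It replaces $\varphi(z)$ by $n-4-\varphi(z)$, and $\varphi(z,L_a)$ by $n-2-\varphi(z,L_a)$.
\end{prop}

\begin{prop}\label{prop:two}
If $(z,L)\in\cS_1$ and $\varphi(z)=f$, then $\varphi(z,L)\in\{f,f+2\}$.
\end{prop}

\begin{prop}\label{prop:mutual}
If $(z,L),(z,L')\in\cS_1$ and $\varphi(z,L)\neq\varphi(z,L')$, then $\br{LL'}>0$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:fact}]
The sequence that defines $\varphi(z)$ has $n-3$ entries, so $0\le\varphi(z)\le n-4$. The first claim now follows from Proposition~\ref{prop:two}.

Put $\bar f=n-4-f$. By Proposition~\ref{prop:s}, $s$ exchanges the pair of flip numbers $(f,f)$ with the pair $(\bar f,\bar f+2)$. So the two conditions in the theorem are equivalent to all the conditions defining $\cH^{f,S}$, except for the inequalities $\br{L_aL_b}>0$ with $a\in S$ and $b\notin S$. Proposition~\ref{prop:mutual} supplies these.
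\end{proof}

\subsection{Flip Numbers}
\begin{lem}\label{lem:flips}
At a point of $\cS_\ell$, each sequence defining a flip number has non-zero first and last entries, and each of its zero entries lies between entries of opposite signs. The flip numbers are locally constant on $\cS_\ell$, and
\[
(-1)^{\varphi(z)}=(-1)^{\varphi(z,L_a)}=-\varepsilon .
\]
\end{lem}
\begin{proof}
The first entries equal $1$. The last entries have sign $-\varepsilon$, because
\[
\br{2\,3\,n\,n{+}1}=-\varepsilon\br{123n},\qquad \br{L_a\,n\,n{+}1}=-\varepsilon\br{L_a1n}.
\]
This gives the parity statement.

Each sequence has the form $\det(v_1,v_i)$, $i\geq2$, for vectors $v_i\in\R^2$ with $\det(v_i,v_{i+1})>0$. For $\varphi(z)$ take $z_3,\dots,z_n$ modulo $z_1,z_2$. For $\varphi(z,L_a)$ take $z_1,\dots,z_n$ modulo $L_a$. If $\det(v_1,v_i)=0$, then $v_1=\lambda v_i$ with $\lambda\ne0$. The neighboring entries are then $-\lambda\det(v_{i-1},v_i)$ and $\lambda\det(v_i,v_{i+1})$, which have opposite signs. The number of sign changes of such a sequence is stable under small perturbations.
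\end{proof}

In particular $\varepsilon$ is determined by $z$. Also, if no physical bracket vanishes on a Zariski open set $U$, then $\cA_{k,\ell}\cap U$ is a union of connected components of $U\cap X_\ell(\R)$.

\subsection{Proof of Propositions~\ref{prop:s} and~\ref{prop:two}}
\begin{proof}[Proof of Proposition~\ref{prop:s}]
Multiply $z_i$ by $(-1)^i$ for $1\le i\le n+1$, which replaces $\varepsilon$ by $(-1)^n\varepsilon$. Each bivector $z_i\wedge z_{i+1}$ changes sign. The return to normal form uses a matrix of determinant $1$ and replaces each bivector $L_a$ by its negative. Hence all physical brackets are unchanged, while $\br{123i}$ and $\br{L_a1i}$ are multiplied by $(-1)^i$.

Consider a sequence of length $m$ as in Lemma~\ref{lem:flips}, and its alternating twist. Two adjacent non-zero entries give a sign change in exactly one of the two sequences. A zero entry gives one sign change in each. So the two counts add up to $m-1$. Our sequences have lengths $n-3$ and $n-1$.
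\end{proof}

\begin{coro}\label{cor:W}
Every $z\in\cA_{k,0}$ is contained in some $W\in\Grp{k+4,n}$.
\end{coro}
\begin{proof}
By Proposition~\ref{prop:s} and Theorem~\ref{thm:gal}, $zs$ is orthogonal to some $C'\in\Grn{n-4-k,n}$. So $z$ lies in $(C's)^\perp$, which belongs to $\Grn{k+4,n}$.

The set $\cA_{k,0}$ is open, so for small $t>0$ the same applies to $zg_t^{-1}$. If $zg_t^{-1}\subset W_0$ with $W_0$ non-negative, take $W=W_0g_t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
The vector $(\br{L1i})_{i\in[n]}$ lies in the row span of $z$, and it has $\varphi(z,L)$ sign changes. By Corollary~\ref{cor:W} and Theorem~\ref{thm:GK}, $\varphi(z,L)\le f+3$. By parity, $\varphi(z,L)\le f+2$. The same bound for $(z,L)s$ reads
\[
n-2-\varphi(z,L)\le (n-4-f)+2,
\]
that is, $\varphi(z,L)\ge f$. Parity excludes $f+1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:mutual}}
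\begin{proof}
Suppose that $b=\br{LL'}\le0$. For $u\in[0,1]$ consider the bivector
\[
L_u=(1-u)L+uL'-u(1-u)\,b\;z_1\wedge z_2 .
\]
Since $\br{L12}=\br{L'12}=1$, we have $\br{L_u12}=1$ and
\[
\br{L_uL_u}=2u(1-u)b-2u(1-u)b=0 .
\]
So $L_u$ is decomposable, and it is a loop in normal form.

For every $i\in[n]$ the bracket $\br{1\,2\,i\,i{+}1}$ is either physical or zero. As $b\le0$,
\[
\br{L_u\,i\,i{+}1}\ \ge\ (1-u)\br{L\,i\,i{+}1}+u\br{L'\,i\,i{+}1}\ >\ 0 .
\]
Thus $(z,L_u)$ is a path in $\cS_1$ from $(z,L)$ to $(z,L')$. By Lemma~\ref{lem:flips} the two loops have the same flip number, contrary to the assumption.
\end{proof}

\section{The Amplitude}\label{sec:amp}
Throughout this section we fix a tiling of type $(k,\ell)$. From it we construct a finite cover of an open subset of $X_\ell$, in which each point of the ambient amplituhedron has exactly one positive preimage. The cover yields the following theorem, and it will be used again in Section~\ref{sec:prod}.

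\begin{thm}\label{thm:amp}
There is a unique superform $A_{k,\ell}$ whose restriction to $X_W$ is the canonical form of $\cA_{k,\ell}(W)$ for general $W\in\Grp{k+4,n}$. It is invariant under all invertible diagonal matrices.
\end{thm}

\subsection{The Incidence Variety}
Let $c$ be a cell of the tiling. Let $T_c\subset(\C^*)^d$ be the open set on which the entries of $c$ are regular and $\widehat C$ has rank $k$. It contains $\R^d_{>0}$. Indeed, for positive $\alpha$ the matrix $C(\alpha)$ is orthogonal to some $z=(\mathrm{Id}_4\mid x)$, so its first four columns are combinations of the others. Define
\[
I_c=\big\{(\alpha,z,L)\in T_c\times X_\ell\ :\ zC(\alpha)^{\mathsf T}=0,\ \ L_a=\text{column span of }zD_a(\alpha)^{\mathsf T}\big\}.
\]
The first condition defines an affine bundle over $T_c$ with fibers of dimension $4(n-4-k)$. The second is an open condition on this bundle, together with equations $y_a=\eta_a(\alpha,x)$ for regular functions $\eta_a$. So $I_c$ is smooth and $\dim I_c=\dim X_\ell$. Let $I$ be the disjoint union of the $I_c$, and let $p:I\to X_\ell$ be the projection. We call a point of $I$ \emph{positive} if $\alpha\in\R^d_{>0}$.

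Differentiating the equations of $I_c$ gives
\[
dz\,C^{\mathsf T}=-z\,dC^{\mathsf T},\qquad dy_a-\partial_x\eta_a\,dx=\partial_\alpha\eta_a\,d\alpha .
\]
The right sides are $d$ linear combinations of $d\alpha_1,\dots,d\alpha_d$. Their wedge product gives
\begin{equation}\label{eq:J}
\delta(C)\wedge\bigwedge_{a=1}^\ell\big(dy_a-\partial_x\eta_a\,dx\big)^{\wedge4}=J\,\dlog\alpha
\end{equation}
for a regular function $J$ on $I$. Here the exponent denotes the wedge product of the four entries. The function $J$ vanishes exactly when some non-zero vector $(\dot\alpha,0,0)$ is tangent to $I$, that is, exactly where $p$ is not \'etale.

Choose a dense Zariski open $U\subset X_\ell$ over which $p$ is finite \'etale, and on which no physical bracket vanishes.

\subsection{Positive Preimages}
Let $W$ be positive. Pulling \eqref{eq:J} back along $\alpha\mapsto(\alpha,\Phi_{c,W}(\alpha))$ and using \eqref{eq:bos}, we get
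\begin{equation}\label{eq:JW}
\det(\widehat CK^{\mathsf T})^4\;\Phi_{c,W}^*\vol_W=J\,\dlog\alpha .
\end{equation}
The determinant is non-zero. Otherwise $W\cap C^\perp$, which is the row span of $(\mathrm{Id}_4\mid x)$, would contain a non-zero vector whose first four entries vanish.

The map $\Phi_{c,W}$ is a continuous injection between connected oriented $d$-manifolds. Hence it preserves orientation everywhere or reverses it everywhere. Since $\Grp{k+4,n}$ is connected, the alternative does not depend on $W$. Replacing $\alpha_1$ by $\alpha_1^{-1}$ if necessary, we assume from now on that all the maps $\Phi_{c,W}$ preserve orientation. By \eqref{eq:JW}, $J\ge0$ at all points $(\alpha,\Phi_{c,W}(\alpha))$ with $\alpha$ and $W$ positive.

\begin{lem}\label{lem:unique}
Every point of $\cA_{k,\ell}\cap U$ has exactly one positive preimage in $I$, and $J>0$ at this preimage.
\end{lem}
\begin{proof}
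Let $P=(z,L)$ be the point. By Corollary~\ref{cor:W} there is a positive $W$ that contains $z$. If $(\alpha,P)\in I_c$ is positive, then $z=W\cap C(\alpha)^\perp$ by Observation~\ref{obs:trans}, and so $P=\Phi_{c,W}(\alpha)$. The first two conditions of Definition~\ref{def:tiling} give uniqueness. We have $J\geq0$ at this point, and $J\ne0$ because $P\in U$.

By the third condition, $P$ is a limit of points $\Phi_{c,W}(\alpha^{(m)})$ with $\alpha^{(m)}$ positive. As $p$ is proper over $U$, a subsequence of their lifts converges in $I$. The limit is positive, because $\R^d_{>0}$ is closed in $(\C^*)^d$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:amp}}
\begin{proof}
Define a regular form on $U$ by
\begin{equation}\label{eq:omega}
\omega=p_*\dlog\alpha ,
\end{equation}
and let $A_{k,\ell}$ be its leading part. By \eqref{eq:J}, the value of $A_{k,\ell}$ at a point is the sum of $J^{-1}\delta(C)\wedge dy$ over the preimages of that point. So $A_{k,\ell}$ is a superform. It has the same restriction to $X_W$ as $\omega$, since $dy$ divides every top degree form on $X_W$.

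For general positive $W$ the set $U\cap X_W$ is non-empty. We apply Lemma~\ref{lem:period} to its preimage in $I$, with $q=\alpha$. At a positive point, Observation~\ref{obs:trans} shows that $(z,L)=\Phi_{c,W}(\alpha)$. In particular this point is real and lies in $\cA_{k,\ell}(W)$. The intersection $W\cap C(\alpha)^\perp$ is still four-dimensional for nearby complex $\alpha$, so $q$ is injective near the point.

By Lemma~\ref{lem:unique} and \eqref{eq:JW}, $p_*\Sigma$ is $\cA_{k,\ell}(W)\cap U$ with its standard orientation. Therefore $A_{k,\ell}|_{X_W}$ is the canonical form. Uniqueness follows from Lemma~\ref{lem:determined}. In particular $A_{k,\ell}$ does not depend on the tiling.

A diagonal matrix $\tau$ acts on $X_\ell$ by rescaling the coordinates, and it takes superforms to superforms. If its entries are positive, it maps $\cA_{k,\ell}(W)$ onto $\cA_{k,\ell}(W\tau)$ and preserves the standard orientations. Uniqueness then gives $\tau^*A_{k,\ell}=A_{k,\ell}$. This identity is rational in $\tau$, so it holds for all invertible diagonal $\tau$.
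\end{proof}

\section{The Product Formula}\label{sec:prod}
We now prove Theorem~\ref{thm:main}, by deforming the fiber product of Theorem~\ref{thm:fact}. Fix $f$ and $S$, and put $\bar f=n-4-f$ and $N=\dim X_\ell$. Choose tilings of types $(f,S)$ and $(\bar f,S^c)$. Section~\ref{sec:amp} attaches objects $I,U,J,\omega$ to the first and $I',U',J',\omega'$ to the second. We denote the cell parameters by $\alpha$ and $\beta$ respectively. Together there are $N$ of them.

For $t\ge0$ let $h_t=sg_t$, and define
\[
\pi(z,L)=(z,L_S),\qquad \pi_t(z,L)=(z,L_{S^c})h_t .
\]
Let $U_t\subset X_\ell$ be the dense Zariski open set on which $\pi_t$ is defined, $\pi$ takes values in $U$, and $\pi_t$ takes values in $U'$. Put
\[
\omega_t=\pi^*\omega\wedge\pi_t^*\omega',\qquad
\cH_t=U_t\cap X_\ell(\R)\cap\pi^{-1}(\cA_{f,S})\cap\pi_t^{-1}(\cA_{\bar f,S^c}).
\]
The set $\cH_t$ is a union of connected components of $U_t\cap X_\ell(\R)$. Let $\mu_t$ be the determinant of the first four columns of $zh_t$. It does not vanish on $U_t$, and $\mu_0=1$. We orient $\cH_t$ by $\mu_t^{\bar f}\,\vol$.

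\begin{prop}\label{prop:deformed}
For every $t\ge0$ the form $\omega_t$ is logarithmic on $U_t$. For $t>0$ and every compact $N$-cycle $\gamma$ in $U_t$,
\[
\int_\gamma\omega_t=(2\pi\mathrm i)^N\,\gamma\cdot\cH_t .
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:fact}, $\cH_0$ is $\cH^{f,S}\cap U_0$ with the standard orientation. In particular $U_0$ is disjoint from $\partial\cH^{f,S}$.

The form $\omega_0$ has top degree. Its first factor involves only the loops in $S$, and its second only those in $S^c$. So only the leading parts of the factors contribute. By the last claim of Theorem~\ref{thm:amp},
\[
\omega_0=A_{f,S}\wedge s^*A_{\bar f,S^c}=A_{f,S}\wedge A_{\bar f,S^c}.
\]
This form is logarithmic on $U_0$ by Proposition~\ref{prop:deformed}. It remains to compute its periods.

Let $\gamma$ be a compact $N$-cycle in $U_0$, and let $B\subset U_0$ be a compact neighborhood of its support. There is $t_0>0$ such that $B\subset U_t$ for all $t\in[0,t_0]$. For a real point $P\in B$, the path $t\mapsto\pi_t(P)$, $t\in[0,t_0]$, stays among the real points of $U'$. It therefore lies either entirely inside $\cA_{\bar f,S^c}$ or entirely outside it. Moreover $\mu_t(P)$ stays positive. Hence $\cH_t$ and $\cH_0$ coincide in $B$ as oriented manifolds, and
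\[
\int_\gamma\omega_t=(2\pi\mathrm i)^N\,\gamma\cdot\cH_t=(2\pi\mathrm i)^N\,\gamma\cdot\cH_0\qquad(0<t\le t_0).
\]
As $t\to0$, the form $\omega_t$ converges to $\omega_0$ uniformly on $B$. So $\int_\gamma\omega_0=(2\pi\mathrm i)^N\gamma\cdot\cH_0$, as required.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:deformed}}
\begin{proof}
Let $V_t$ be the variety of triples that consist of a point $P\in U_t$, a preimage of $\pi(P)$ in $I$, and a preimage of $\pi_t(P)$ in $I'$. The projection $p_t:V_t\to U_t$ is finite \'etale. Let $q=(\alpha,\beta):V_t\to(\C^*)^N$. Expanding the product of the two traces \eqref{eq:omega} gives
\[
\omega_t=(p_t)_*\,q^*(\dlog\alpha\wedge\dlog\beta).
\]
By Lemma~\ref{lem:period}, $\omega_t$ is logarithmic. Now let $t>0$ and $\Sigma=q^{-1}(\R^N_{>0})$. By the same lemma, it suffices to show that $q$ is injective near each point of $\Sigma$, and that $p_t$ is an orientation preserving bijection $\Sigma\to\cH_t$.

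\medskip
\emph{The image of $\Sigma$.} Take a point of $\Sigma$. Let $P=(z,L)$ be its image, which a priori is complex. Let $c,c'$ be the two cells, and write $C=C(\alpha)$ and $C'=C'(\beta)$. By Theorem~\ref{thm:GK}, the planes
\[
W=(C'g_ts)^\perp\in\Grp{f+4,n},\qquad W'=C^\perp sg_t\in\Grp{\bar f+4,n}
\]
are both \emph{positive}. This is where we use $t>0$.

We have $zC^{\mathsf T}=0$ and $zh_tC'^{\mathsf T}=0$. Since $C'h_t^{\mathsf T}=C'g_ts$, the rows of $z$ lie in the complexification of $W\cap C^\perp$. By Observation~\ref{obs:trans},
\[
z=W\cap C^\perp,\qquad zh_t=W'\cap C'^\perp .
\]
The loops are determined by $z,\alpha,\beta$ through the equations of $I$ and $I'$. It follows that $P$ is real and
\[
\pi(P)=\Phi_{c,W}(\alpha)\in\cA_{f,S},\qquad \pi_t(P)=\Phi_{c',W'}(\beta)\in\cA_{\bar f,S^c}.
\]
Thus $P\in\cH_t$.

\medskip
\emph{Injectivity and surjectivity.} The intersection $W\cap C^\perp$ is still four-dimensional for nearby complex $(\alpha,\beta)$. These parameters then determine $z$, and hence $P$. So $q$ is injective near our point.

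Conversely, let $P\in\cH_t$. By Lemma~\ref{lem:unique}, each of $\pi(P)$ and $\pi_t(P)$ has exactly one positive preimage. So $P$ has exactly one preimage in $\Sigma$.

\medskip
\emph{Orientation.} At a point of $\Sigma$, take the wedge product of the two instances of \eqref{eq:J}. Only leading parts contribute. By Lemma~\ref{lem:transform} there is $\rho>0$ such that
\begin{align*}
JJ'\,\dlog\alpha\wedge\dlog\beta
&=\rho\,\mu_t^{-\bar f}\,\delta(C)\wedge\delta(C'h_t^{\mathsf T})\wedge dy\\
&=\rho\,\mu_t^{-\bar f}\,\det(\widehat E)^4\,\vol .
\end{align*}
Here $E$ is the real $(n-4)\times n$ matrix obtained by stacking $C$ and $C'h_t^{\mathsf T}$, and the second equality is \eqref{eq:bos} for the plane $\R^n$.

We have $J,J'>0$ by Lemma~\ref{lem:unique}. The left side is non-zero, because $q$ is a local biholomorphism at the point. Hence $\dlog\alpha\wedge\dlog\beta$ is a positive multiple of $\mu_t^{\bar f}\vol$, which is the orientation of $\cH_t$.
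\end{proof}

\begin{rmk}
The argument above does not apply at $t=0$, where $W$ and $W'$ are only non-negative. For example, let $n=6$, $f=1$ and $\ell=0$, and let both cells consist of the row vectors with five positive entries followed by a zero. Every $4$-plane that is the orthogonal complement of a pair $C,C's$ then contains the sixth coordinate vector, so it has $\br{1234}=0$. This pair of cells parameterizes a tile for each $t>0$, and none for $t=0$.
\end{rmk}

\appendix
\section{Calculations}\label{app:calc}

\subsection{Proof of Lemma~\ref{lem:determined}}
\begin{proof}
The value of the superform on $X_W$, divided by $\vol_W$, is a rational function of $x,y,K$ that is polynomial in $K$. The real pairs $(x,K)$ that span a positive $W$ form a non-empty open set. So this function vanishes identically.

Fix a general point, and write the superform there as $\sum_r\lambda_r\,\delta(C_r)\wedge dy$. Let $\Delta(\widehat C)$ be the vector of maximal minors of $\widehat C$. Grouping the factors of $\delta(C)$ by the index $A$ shows that $\delta(C)$ is a linear function of $\Delta(\widehat C)^{\otimes4}$. It is thus enough to show that
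\[
v=\sum_r\lambda_r\,\Delta(\widehat C_r)^{\otimes4}
\]
is zero. By \eqref{eq:bos} and the Cauchy--Binet formula, the standard bilinear pairing of $v$ with $\Delta(K)^{\otimes4}$ vanishes for every complex $K$. Taking for $K$ the complex conjugates of the $\widehat C_r$, we find that $v$ pairs to zero with its own conjugate. Hence $v=0$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:transform}}
\begin{proof}
Let $M$ be the matrix of the first four columns of $zh$. The normal form of $zh$ is $\tilde z=M^{-1}zh$. Since $zhC^{\mathsf T}=0$ at our point,
\[
d\tilde z\,C^{\mathsf T}=M^{-1}\,dz\,(Ch^{\mathsf T})^{\mathsf T}.
\]
Each of the $k$ columns contributes a factor $\det M^{-1}=\mu^{-1}$ to the wedge product. This proves the first claim.

Write $M^{-1}=\left(\begin{smallmatrix}m_1&m_2\\ m_3&m_4\end{smallmatrix}\right)$ in $2\times2$ blocks. The new loop coordinates are $\tilde y_a=(m_1y_a+m_2)(m_3y_a+m_4)^{-1}$. Modulo the differentials $dx$,
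\[
d\tilde y_a=(m_1-\tilde y_am_3)\,dy_a\,(m_3y_a+m_4)^{-1}.
\]
The determinant of this linear map on $2\times2$ matrices is
\[
\det(m_1-\tilde y_am_3)^2\,\det(m_3y_a+m_4)^{-2}=\mu^{-2}\det(m_3y_a+m_4)^{-4},
\]
which is positive at a real point.
\end{proof}

\end{document}
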